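\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\kk}{{\Bbbk}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calL}{{\mathcal L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[General points are general]{General points are general\\
 (for interval conditions on linear series)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H51, 14M15, 14N15}
\keywords{Schubert calculus, transversality, Gieseker--Petri theorem, interval positroid}
\begin{abstract}
 We prove a Gieseker--Petri theorem with any number of marked points.
 On a general pointed curve in any characteristic, the linear series with prescribed rank on
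 every interval of marked points form a smooth scheme of the expected dimension, and
 ramification may be imposed at the first and last points.
 The same argument shows that flags spanned by general points of any irreducible
 nondegenerate variety are general for Grassmannian Schubert calculus.
\end{abstract}
\maketitle

In characteristic zero, Schubert cells given by general flags meet transversally at every point
of their intersection~\cite{Kl74}.
The flags that arise in geometry are seldom general, and for them much less is known.
For flags osculating a rational normal curve, Eisenbud and Harris~\cite{EH} showed that Schubert
varieties in a Grassmannian meet properly.
Mukhin, Tarasov, and Varchenko~\cite{MTV} showed that zero-dimensional intersections are
transverse when the points of osculation are real.
Sottile~\cite{So10} deduced generic transversality for general isotropic flags, improving a
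theorem of Belkale and Kumar~\cite{BK}.
These results need characteristic zero, and in positive dimension they give transversality only
along a dense open set.

Such questions come from Brill--Noether theory, where the flags are given by points of a curve
$C$ of genus $g$.
The Grassmannian is replaced by the scheme $G^r_d(C)$ of linear series $(L,V)$, with $L$ a line
bundle of degree $d$ and $V\subset H^0(L)$ of dimension $k:=r+1$.
When $C$ is general, $G^r_d(C)$ is empty or smooth of dimension $\rho:=g-k(g-d+r)$, by the
Gieseker--Petri Theorem~\cite{Gi}.
Chan, Osserman, and Pflueger extended this to two flags.

\begin{proposition}[Chan, Osserman, and Pflueger~\cite{COP}]\label{P:COP}
 Let $(C,p,q)$ be a general twice-pointed curve in characteristic zero.
 The locus of linear series with given vanishing sequences at $p$ and $q$ is empty or smooth of
 the expected dimension.
\end{proposition}

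Pflueger~\cite{Pf} treated conditions on the line bundle that involve $p$ and $q$ jointly.
A pair of flags has only finitely many relative positions, but three flags have moduli.
We show that smoothness persists for any number of flags given by distinct general points, and
that the flags may even share points.

Work over an algebraically closed field $\kk$ of any characteristic.
Given distinct points $p,x_1,\dotsc,x_m,q$ of $C$, an {\it interval} is an effective divisor of
one of the forms
\begin{gather*}
  x_i+\dotsb+x_j\,,\qquad ap+x_1+\dotsb+x_j\,,\\
  x_i+\dotsb+x_m+bq\,,\qquad ap+x_1+\dotsb+x_m+bq\,,
\end{gather*}
where the sum of the $x$'s may be empty.
The {\it type} of $(L,V)$ is the function $\tau(D):=\dim V/V(-D)$ on intervals.
The series of type $\tau$ form a locally closed subscheme $G_\tau\subset G^r_d(C)$, defined by
minors.
Its expected codimension $c(\tau)$ is the codimension of the same rank conditions on a matrix of
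indeterminates, and it is computed in~\eqref{Eq:codim} below.
Rank conditions on intervals of columns are those that define Knutson's interval positroid
varieties~\cite{Kn}.

\begin{theorem}\label{Th:curves}
 Fix $g,r,d$, and $m$, and let $(C,p,x_1,\dotsc,x_m,q)$ be a general pointed curve of genus $g$.
 For every type $\tau$, the scheme $G_\tau$ is empty or smooth of pure dimension $\rho-c(\tau)$.
\end{theorem}

For example, when $r=2$ we may require that each of the overlapping triples $x_1x_2x_3$,
$x_3x_4x_5$, $x_5x_6x_7,\dotsc$ have collinear image in the plane.
Schubert conditions arise from disjoint blocks of points.
If $D$ is an ordered set of $d{+}1$ points, or $(d{+}1)p$, or $(d{+}1)q$, then $V$ embeds in
$H^0(L|_D)$, and this space has a complete flag given by vanishing along the initial parts of $D$.

\begin{corollary}\label{C:Schubert}
 On a general curve, impose Schubert conditions $\lambda^1,\dotsc,\lambda^s$ at $s$ general
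 ordered sets of $d{+}1$ points, and ramification conditions $\lambda^{s+1},\lambda^{s+2}$ at two
 further general points.
 The resulting closed subscheme of $G^r_d(C)$ is empty or of pure dimension
 $\rho-\sum|\lambda^a|$.
 It is normal and Cohen--Macaulay, and it is singular exactly where $V$ is a singular point of
 one of the $s{+}2$ Schubert varieties.
\end{corollary}

When the line bundle is fixed, the curve need not be general, and it need not be a curve.

\begin{theorem}\label{Th:varieties}
 Let $X\subset\PP^{n-1}$ be an irreducible variety that lies in no hyperplane.
 Let $E^1_\bullet,\dotsc,E^s_\bullet$ be the flags in $\kk^n$ spanned by $s$ general ordered
 $n$-tuples of points of $X$.
 In every Grassmannian of $\kk^n$, Schubert cells given by these flags meet transversally at every
 point of their intersection.
\end{theorem}

For $X=\PP^{n-1}$ this is transversality for general flags in any characteristic, which is due to
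Belkale~\cite{Be} and Vakil~\cite{Va}, and in its pointwise form for all type $A$ flag manifolds to
Hodges and Yin~\cite{HY}.
For a rational normal curve these are the flags of the Secant Conjecture~\cite{Secant}, which
concerns zero-dimensional real intersections and whose divisor case was proved by Karp and
Purbhoo~\cite{KP}.

We show that a failure of transversality gives a sequence of nilpotent operators whose successive
differences have rank at most one.
A maximum principle rules out such a sequence when the points have distinct non-archimedean
absolute values.
Widely separated points were used for codimension one Schubert conditions by Sottile~\cite{So03},
and valuations satisfying Monge inequalities are central to~\cite{HY}.
Following a Petri relation along a chain goes back to Eisenbud and Harris~\cite{EHP} and
Welters~\cite{We}, and was done tropically by Jensen and Payne~\cite{JP}.
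We pass to higher genus through Castelnuovo's nodal rational curves, as in~\cite{Kl76,GH}.
The proofs assume neither the Gieseker--Petri Theorem nor Proposition~\ref{P:COP}.
\medskip

We begin with the rank conditions themselves.
Let $I$ be either $\{1,\dotsc,m\}$ or $\{-d,\dotsc,m{+}d{+}1\}$.
Call $J=[i,j]\subset I$ {\it admissible} if $j\geq 0$ and $i\leq m+1$.
Let $V$ have dimension $k$ and set $M:=(V^*)^I$.
For $f=(f_s)_{s\in I}\in M$, write $V_J$ for the common kernel of the $f_s$ with $s\in J$.
Let $\Sigma_\tau\subset M$ be the locally closed subscheme where $(f_s)_{s\in J}$ has rank exactly
$\tau(J)$ for every admissible $J$.
Set $\tau(\emptyset):=0$.

For a linear series we use the larger index set.
We take $f_1,\dotsc,f_m$ to be evaluation at $x_1,\dotsc,x_m$, and we take $f_{-a}$ and
$f_{m+1+a}$ to be the Taylor coefficients of order $a$ at $p$ and at $q$, for $0\leq a\leq d$.
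The spaces $V_J$ are then the spaces $V(-D)$ for the nonzero intervals $D$ contained in
\[
   Z\ :=\ (d{+}1)p+x_1+\dotsb+x_m+(d{+}1)q\,.
\]
The remaining nonzero intervals have $V(-D)=0$, so the two meanings of $\tau$ agree.

List the elements of $I$ in the order $0,-1,\dotsc,-d,1,2,\dotsc$, omitting any that are absent.
The admissible $J$ whose last listed element is $s$ are nested, and for each of them
$J\smallsetminus s$ is admissible or empty.
If one of them has $\tau(J)=\tau(J\smallsetminus s)$, set $c_s:=k-\tau(J)$ for the smallest
such $J$.
Otherwise set $c_s:=0$.
Define
 \begin{equation}\label{Eq:codim}
    c(\tau)\ :=\ \sum_{s\in I}c_s\,.
 \end{equation}
We identify $M^*$ with $V^I$, and we write $v\otimes f$ for the operator $u\mapsto f(u)v$.

\begin{lemma}\label{L:conormal}
 If $\Sigma_\tau$ is nonempty, then it is smooth of codimension $c(\tau)$.
 A conormal vector $(v_s)\in V^I$ to $\Sigma_\tau$ at a point $f$ has the following properties.
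 \begin{enumerate}
  \item[(a)] $v_s\in V_{[s,0]}$ when $s\leq 0$, and $v_s\in V_{[m+1,s]}$ when $s>m$.
  \item[(b)] For $0\leq l\leq m$, the operator $\sum_{s\leq l}v_s\otimes f_s$ on $V$ is nilpotent.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Choose the $f_s$ one at a time, in the listed order.
 Suppose that $s$ is the last listed element of an admissible $J$.
 Over the scheme of earlier choices, the forms indexed by $J\smallsetminus s$ span a subbundle
 $S_J$ of $V^*$, and these subbundles are nested as $J$ varies.
 The condition $\tau(J)=\tau(J\smallsetminus s)$ says, scheme-theoretically, that $f_s\in S_J$.
 The condition $\tau(J)=\tau(J\smallsetminus s)+1$ defines the open complement.
 Thus $f_s$ ranges over an open subset of a subbundle of corank $c_s$, which proves the first
 assertion.

 The conormal space to the maps of constant rank at a map $\varphi$ is
 $\ker\varphi\otimes(\operatorname{coker}\varphi)^*$.
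 A conormal vector to $\Sigma_\tau$ is therefore a sum, over admissible $J$, of tuples $(v^J_s)$
 that are supported on $J$ and satisfy
 \[
    v^J_s\in V_J\qquad\text{and}\qquad \sum_{s\in J}v^J_s\otimes f_s\ =\ 0\,.
 \]
 An admissible $J$ containing $s$ contains $[s,0]$ if $s\leq0$, and it contains $[m{+}1,s]$ if
 $s>m$.
 This gives (a).

 The contribution of $J=[i,j]$ to the operator in (b) is zero unless $i\leq l<j$.
 In that case it is $\sum_{s=i}^l v^J_s\otimes f_s$, which annihilates $V_{[i,l]}$ and has image in
 $V_J\subset V_{[i,l]}$.
 With $l$ fixed, the spaces $V_{[i,l]}$ form a chain.
 Every contribution is strictly triangular in a basis adapted to this chain, and so is their sum.
\end{proof}

The next lemma is the maximum principle.
Its alternative (ii) will be used for the nodes of a curve.

\begin{lemma}\label{L:max}
 Let $H$ be a vector space with basis $e_1,\dotsc,e_n$ over a field with a non-archimedean absolute
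 value.
 Let $\epsilon_1<\dotsb<\epsilon_n$ and $0<R_1<\dotsb<R_N$ be real numbers, and let
 $f_1,\dotsc,f_N\in H^*$ satisfy $|f_i(e_a)|=R_i^{\epsilon_a}$.
 Suppose that $\eta_0,\dotsc,\eta_N\in\End(H)$ and $v_1,\dotsc,v_N\in H$ satisfy
 \[
    \eta_i-\eta_{i-1}=v_i\otimes f_i\,,\qquad
    \eta_0e_b\in\langle e_a\mid a>b\rangle\,,\qquad
    \eta_Ne_b\in\langle e_a\mid a<b\rangle\,.
 \]
 Suppose also that for each $0<i<N$, either
 \begin{enumerate}
  \item[(i)] $\eta_i$ is nilpotent, or
  \item[(ii)] $\eta_{i-1}$ and $\eta_{i+1}$ are nilpotent, $f_i(v_i)=0$, and $v_i,v_{i+1}$ are
        linearly dependent.
 \end{enumerate}
 Then every $\eta_i$ is zero.
\end{lemma}

\begin{proof}
 This is clear if $N=0$, so let $N\geq1$.
 Write $\eta(a,b)$ for the coefficient of $e_a$ in $\eta e_b$, and call
 $|\eta(a,b)|\,R^{\epsilon_a-\epsilon_b}$ the {\it size at $R$} of this entry.
 Let $\nu$ be the largest size at $R_i$ of an entry of $\eta_{i-1}$ or $\eta_i$, over all
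 $1\leq i\leq N$.
 Suppose that $\nu>0$.
 We claim that
 \begin{equation}\label{Eq:small}
   \text{at $R_i$, the entries $\eta_i(a,b)$ and $\eta_{i-1}(b,a)$ have size $<\nu$ if $a>b$.}
 \end{equation}
 Indeed, a nonzero entry $\eta_i(a,b)$ with $a>b$ has $i<N$, and its size at $R_i$ is less than
 its size at $R_{i+1}$.
 Likewise, a nonzero entry $\eta_{i-1}(b,a)$ has $i>1$, and its size at $R_i$ is less than its size
 at $R_{i-1}$.

 The size of a diagonal entry is its absolute value.
 We next show that each set
 \[
    A_i\ :=\ \{a\ :\ |\eta_i(a,a)|=\nu\}
 \]
 is empty.
 This holds for $i=0$ and $i=N$, as those diagonals vanish.
 Let $0<i<N$, and suppose first that $\eta_i$ is nilpotent and $j:=\#A_i>0$.
 Expand the sum of the principal $j\times j$ minors of $\eta_i$ into products of entries.
 The absolute value of each product is the product of the sizes at $R_i$ of its factors, because
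 the powers of $R_i$ cancel.
 A product with an off-diagonal factor has a factor $\eta_i(a,b)$ with $a>b$, so its absolute
 value is less than $\nu^j$ by~\eqref{Eq:small}.
 Exactly one product of diagonal entries has absolute value $\nu^j$.
 The sum is therefore nonzero, which contradicts nilpotence.

 Now suppose that (ii) holds, so that $A_{i-1}$ and $A_{i+1}$ are empty.
 Write $v_i=\sum_a v_{i,a}e_a$.
 Then
 \begin{equation}\label{Eq:step}
    |\eta_i(a,a)-\eta_{i-1}(a,a)|\ =\ |v_{i,a}|\,R_i^{\epsilon_a}\,,
 \end{equation}
 and the same holds with $i{+}1$ in place of $i$.
 Hence each $a\in A_i$ satisfies
 \[
    |v_{i,a}|\,R_i^{\epsilon_a}\ =\ \nu\ =\ |v_{i+1,a}|\,R_{i+1}^{\epsilon_a}\,.
 \]
 Since $v_i$ and $v_{i+1}$ are proportional and $R_i\neq R_{i+1}$, at most one index $a$ does so.
 The trace of $\eta_i$ is $f_i(v_i)=0$, so $A_i$ cannot have exactly one element.
 Thus $A_i$ is empty.

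 Equation~\eqref{Eq:step} holds for every $i\geq1$, and it now gives
 $|v_{i,a}|R_i^{\epsilon_a}<\nu$ for all $i$ and $a$.
 This number is the size at $R_i$ of every entry in row $a$ of $\eta_i-\eta_{i-1}$.
 With~\eqref{Eq:small}, it follows that all entries of both $\eta_{i-1}$ and $\eta_i$ have size
 less than $\nu$ at $R_i$.
 This contradicts the definition of $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Th:varieties}$]
 Assume $n\geq2$.
 Write $\kk^n=H^*$ and let $\widehat X\subset H^*$ be the cone over $X$.
 Consider the tuples $(f_1,\dotsc,f_m)\in\widehat X^m$ for which there is a nonzero
 $(v_1,\dotsc,v_m)\in H^m$ such that
 \begin{equation}\label{Eq:bad}
   \sum_{i=1}^m v_i\otimes f_i=0\quad\text{and}\quad
   \sum_{i=1}^l v_i\otimes f_i\ \text{ is nilpotent on $H$ for all $l$.}
 \end{equation}
 They form a closed set, as the conditions are closed and homogeneous in $v$.
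 We show that this set is not all of $\widehat X^m$.

 Take an irreducible curve in $X$ through $n$ linearly independent points.
 Expansion at a smooth point of this curve embeds $H$ in $\kk[[z]]$, so $H$ has a basis
 $e_1,\dotsc,e_n$ with orders of vanishing $\epsilon_1<\dotsb<\epsilon_n$.
 (A similar reduction is used in coding theory~\cite{BDG}.)
 Setting $z=t^{m+1-i}$ gives a point $f_i$ of $\widehat X$ over $\kk((t))$ with
 $|f_i(e_a)|=R_i^{\epsilon_a}$, where $R_i=|t|^{m+1-i}$.
 By Lemma~\ref{L:max}, applied over an algebraic closure of $\kk((t))$,
 the conditions~\eqref{Eq:bad} force $v=0$ at this tuple.
 As $\widehat X^m$ is irreducible, they force $v=0$ at a general tuple.

 Fix a general tuple, a subspace $V\subset H$, and the index set $I=\{1,\dotsc,m\}$.
 Consider the linear map $\Hom(V,H)\to M$ that sends $\varphi$ to $(f_i\circ\varphi)_i$.
 Let $\Sigma_\tau$ be the stratum containing the image of the inclusion.
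 A conormal vector $v$ to $\Sigma_\tau$ that annihilates the image of this map satisfies
 $\sum v_i\otimes f_i=0$ on $H$.
 Its partial sums have image in $V$ and are nilpotent on $V$ by Lemma~\ref{L:conormal}, so they are
 nilpotent on $H$.
 Hence $v=0$, and the map is transverse to $\Sigma_\tau$ at the inclusion.

 Now let $m=sn$ and divide the $f_i$ into $s$ consecutive blocks, each a basis of $H^*$.
 The Schubert cell of $V^\perp\subset H^*$ for the flag of a block is determined by the ranks on
 $V$ of the initial parts of that block.
 Fixing these ranks for all $s$ blocks gives a smooth subvariety of $M$, the product of the frame
 bundles of the $s$ cells.
 It contains $\Sigma_\tau$, so our map is transverse to it as well.
 This says that the $s$ cells meet transversally at $V^\perp$.
\end{proof}

For Theorem~\ref{Th:curves} we put the obstruction in a form that survives specialization.
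Let $C$ be an integral projective curve with at worst nodes, with dualizing sheaf $\omega$ and
with $Z$ in its smooth locus.
Let $L$ be a torsion-free sheaf of rank one, let $V\subset H^0(L)$ have basis
$\sigma_1,\dotsc,\sigma_k$, and let
\[
   \xi\ =\ \sum_\alpha \sigma_\alpha\otimes t_\alpha\ \in\ V\otimes\Hom(L,\omega(Z))\,.
\]
For a smooth point $y$ and a germ $u$ of a section of $L$ at $y$, set
\[
   \xi_y(u)\ :=\ \sum_\alpha\Res_y(t_\alpha u)\,\sigma_\alpha\ \in\ V\,.
\]
We call a nonzero $\xi$ a {\it Petri relation} if it has the following three properties.
\begin{enumerate}
 \item[(P1)] $\sum_\alpha t_\alpha\sigma_\alpha=0$.
 \item[(P2)] If $y\in\{p,q\}$ and $u$ vanishes to order at least $a\geq0$ at $y$, then $\xi_y(u)$
             vanishes to order at least $a+1$ at $y$.
 \item[(P3)] For $0\leq l\leq m$, the operator $\xi_p+\xi_{x_1}+\dotsb+\xi_{x_l}$ on $V$ is
             nilpotent.
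\end{enumerate}

Suppose that $C$ is smooth.
Choose an effective divisor $B$, disjoint from $Z$, with $d+\deg B>2g-2$.
Let $Y$ be the smooth variety of tuples $(L,\sigma_1,\dotsc,\sigma_k)$, where $L\in\Pic^d(C)$ and
the $\sigma_\alpha\in H^0(L(B))$ are linearly independent.
Locally on $\Pic^d(C)$, trivialize a Poincar\'e bundle along $B+Z$.
Restriction of sections to $B+Z$ then gives a map
\[
   \Psi\ \colon\ Y\ \longrightarrow\ \kk^{k\deg B}\times M\,,
\]
and $\Psi^{-1}(0\times\Sigma_\tau)$ is the bundle of frames of $V$ over $G_\tau$.
The units on $B+Z$ preserve $0\times\Sigma_\tau$, so the choice of trivialization does not affect
transversality.

\begin{lemma}\label{L:Petri}
 If $C$ has no Petri relation with $L\in\Pic^d(C)$ and $\dim V=k$, then $\Psi$ is transverse to
 every $0\times\Sigma_\tau$.
\end{lemma}

\begin{proof}
 Suppose that a nonzero conormal vector to $0\times\Sigma_\tau$ annihilates the image of $d\Psi$ at
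 $(L,\sigma_1,\dotsc,\sigma_k)$.
 Let $V\subset H^0(L)$ be the span of the $\sigma_\alpha$.
 The conormal vector lies in $V\otimes H^0(L(B)|_{B+Z})^*$.
 Varying the $\sigma_\alpha$ with $L$ fixed shows that it annihilates $H^0(L(B))$.
 By the exact sequence
 \[
    H^0(L(B))\ \longrightarrow\ H^0(L(B)|_{B+Z})\ \longrightarrow\ H^1(L(-Z))\ \longrightarrow\ 0
 \]
 and Serre duality, it is given by the residues along $B+Z$ of a nonzero element
 $\xi=\sum\sigma_\alpha\otimes t_\alpha$ of $V\otimes\Hom(L,\omega(Z))$.
 Let $(v_s)$ be its component in $M^*$.
 For $y\in Z$, the operator $\xi_y$ is the sum of the $v_s\otimes f_s$ over the indices $s$ that
 belong to $y$.
 Thus (P2) and (P3) are parts (a) and (b) of Lemma~\ref{L:conormal}.

 For (P1), take a point $y_0\notin B+Z$ and a principal part $h$ at $y_0$.
 Deform $L$ to first order by the transition function $1+\varepsilon h$ at $y_0$.
 Since $H^1(L(B))=0$, each $\sigma_\alpha$ lifts to a section $\sigma_\alpha+\varepsilon u_\alpha$.
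 Here $u_\alpha$ is a section of $L(B)$ away from $y_0$ with the same principal part at $y_0$ as
 $h\sigma_\alpha$.
 Our conormal vector annihilates the image of this tangent vector, so the residue theorem gives
 \[
    0\ =\ \sum_{y\in B+Z}\Res_y\sum_\alpha t_\alpha u_\alpha
     \ =\ -\Res_{y_0}\Bigl(h\sum_\alpha t_\alpha\sigma_\alpha\Bigr).
 \]
 As $h$ was arbitrary, (P1) holds, and $\xi$ is a Petri relation.
\end{proof}

Theorem~\ref{Th:curves} and Corollary~\ref{C:Schubert} are unaffected by enlarging the
algebraically closed field $\kk$.
We may therefore assume that $\kk$ has a nontrivial non-archimedean absolute value.
On $\PP^1$, take $p=0$, $q=\infty$, and further points with
\[
   0<|x_1|<\dotsb<|x_m|<|y_1|<|y_1'|<\dotsb<|y_g|<|y_g'|\,.
\]
Let $C_0$ be the pointed nodal curve of genus $g$ obtained by identifying each $y_j$ with $y'_j$.

\begin{lemma}\label{L:nodal}
 The curve $C_0$ has no Petri relation.
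\end{lemma}

\begin{proof}
 Suppose that $\xi$ is one.
 The sheaf $L$ is the direct image of a line bundle $L'$ on a partial normalization $C'$ of $C_0$.
 Duality for the finite map $C'\to C_0$ gives
 $\Hom(L,\omega(Z))=\Hom(L',\omega_{C'}(Z))$, so $\xi$ is a Petri relation on $C'$.
 This is a curve of the same kind, so we may assume that $L$ is a line bundle.

 Its pullback to $\PP^1$ is $\calO(d')$ with $d'\geq0$.
 Thus $V$ lies in the space $H$ of polynomials of degree at most $d'$, which has the ordered basis
 $1,z,\dotsc,z^{d'}$.
 The $t_\alpha$ become rational sections of $\omega_{\PP^1}(-d')$.
 Away from $0$ and $\infty$ their poles are simple and lie among the points
 \[
    (z_1,\dotsc,z_N)\ :=\ (x_1,\dotsc,x_m,y_1,y_1',\dotsc,y_g,y_g')\,.
 \]
 For each $y\in\PP^1$ we obtain an operator $\xi_y$ on $H$ with image in $V$.
 We have $\xi_{z_i}=v_i\otimes f_i$, where $v_i\in V$ and $f_i$ is evaluation at $z_i$.
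 Set $R_i:=|z_i|$ and
 \[
    \eta_i\ :=\ \xi_0+\xi_{z_1}+\dotsb+\xi_{z_i}\ \in\ \End(H)\,.
 \]

 We check the hypotheses of Lemma~\ref{L:max}.
 The residue theorem gives $\eta_N=-\xi_\infty$.
 By (P2), the operator $\eta_0$ raises the order of vanishing at $0$ and $\eta_N$ lowers the degree.
 Each $\eta_i$ has image in $V$, so it is nilpotent if its restriction to $V$ is.
 By (P3), this is the case for $i\leq m$.
 For $\sigma\in V$, the form $t_\alpha\sigma$ has opposite residues at $y_j$ and $y'_j$, so
 $\xi_{y_j}+\xi_{y'_j}$ vanishes on $V$.
 Hence every $\eta_{m+2j}$ is nilpotent.

 The remaining indices $i=m+2j-1$ satisfy (ii).
 Indeed, the residues of $t_\alpha$ at $y_j$ and $y_j'$ differ by a nonzero factor that depends
 only on the gluing of $L$, so $v_i$ and $v_{i+1}$ are proportional.
 Also, $f_i(v_i)=\Res_{y_j}\sum t_\alpha\sigma_\alpha$, which is zero by (P1).

 Lemma~\ref{L:max} now shows that every $\xi_y$ vanishes on $H$.
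 The germs of $\calO(d')$ at $y$ are spanned by $H$ together with the germs that vanish to order
 greater than $d'$.
 The operator $\xi_y$ annihilates these as well.
 This is clear at a simple pole, and at $0$ and $\infty$ it follows from (P2), since no nonzero
 element of $V$ vanishes to order greater than $d'$.
 So the $t_\alpha$ have no poles.
 As $H^0(\omega_{\PP^1}(-d'))=0$, we get $\xi=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Th:curves}$]
 We claim that on a general pointed curve, $\Psi$ is transverse to every $0\times\Sigma_\tau$.
 If $g=m=0$, then $C=C_0$ and this follows from Lemmas~\ref{L:Petri} and~\ref{L:nodal}.
 Otherwise $C_0$ is a point of $\overline{\mathcal M}_{g,m+2}$, which is irreducible~\cite{DM}.
 There are finitely many types, so the smooth pointed curves for which transversality fails form a
 constructible set.
 If the claim were false, this set would contain a dense open set.
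 By Lemma~\ref{L:Petri}, there would then be a smoothing of $C_0$ over $\kk[[\pi]]$ whose generic
 fiber, after a finite base change, has a Petri relation $\xi\in V\otimes\Hom(L,\omega(Z))$.

 Write $L$ as the ideal sheaf of a finite subscheme, twisted by a multiple of $p$, and take the
 closure of that subscheme.
 This extends $L$ to a flat family $\calL$ whose special fiber $L_0$ is torsion-free of rank one.
 The sheaf $\calL$ is invertible along the marked sections.
 The modules
 \[
    {\mathcal V}:=V\cap H^0(\calL)\qquad\text{and}\qquad {\mathcal T}:=\Hom(\calL,\omega(Z))
 \]
 are free of finite rank over $\kk[[\pi]]$.
 An element of either that vanishes on the special fiber is divisible by $\pi$ in that module.
 Their reductions modulo $\pi$ thus embed in $H^0(L_0)$ and $\Hom(L_0,\omega_{C_0}(Z))$.

 Scale $\xi$ so that it lies in ${\mathcal V}\otimes{\mathcal T}$ and is not divisible by $\pi$.
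 Conditions (P1), (P2), and (P3) assert the vanishing of a section, of certain Taylor
 coefficients, and of the $k$th powers of certain operators on ${\mathcal V}$.
 They persist modulo $\pi$.
 The reduction of $\xi$ is then a Petri relation on $C_0$, contrary to Lemma~\ref{L:nodal}.
 This proves the claim.

 It follows that $\Psi^{-1}(0\times\Sigma_\tau)$ is empty or smooth of pure dimension
 \[
   \dim Y-k\deg B-c(\tau)\ =\ g+k(d+1-g)-c(\tau)\ =\ \rho+k^2-c(\tau)\,.
 \]
 As it is a $GL(k)$-bundle over $G_\tau$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{C:Schubert}$]
 Take $m=s(d{+}1)$ and let the $s$ ordered sets be consecutive blocks of $x_1,\dotsc,x_m$.
 By the claim in the last proof, $\Psi$ is transverse to $0\times\Sigma$ for every smooth locally
 closed $\Sigma\subset M$ that is a union of strata.
 Taking $\Sigma=M$ shows that $G^r_d(C)$ is empty or smooth of dimension $\rho$.

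 On a small open set $U\subset G^r_d(C)$, restriction to the $s{+}2$ divisors gives a map
 $U\to Gr(k,d{+}1)^{s+2}$.
 The frame bundle of a product of Schubert cells is a smooth union of strata of $M$, so this map is
 transverse to every such product.
 These products are the orbits of a product $\mathbf B$ of Borel subgroups.
 Hence the induced map $\mathbf B\times U\to Gr(k,d{+}1)^{s+2}$ is smooth.
 The preimage of the product of our Schubert varieties is the product of $\mathbf B$ with the part
 of our locus in $U$.
 Schubert varieties are normal and Cohen--Macaulay in every characteristic~\cite{BrK}, and all the
 assertions are preserved by smooth pullback.
\end{proof}

The method produces explicit general flags.
Lemma~\ref{L:max}, with the $2$-adic absolute value, shows that Theorem~\ref{Th:varieties} holds
over $\overline{\mathbb Q}$ for the flags spanned by consecutive blocks of the vectors
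$(1,2^i,\dotsc,2^{(n-1)i})$, $i\geq1$.
Theorem~\ref{Th:varieties} also applies when $X$ is the closed orbit in the projective space of any
irreducible representation of a connected reductive group.
Thus flags spanned by general highest weight vectors are general, including for the even
orthogonal groups, whose isotropic flags are excluded in~\cite{So10}.

We close with a limitation.
In characteristic $\ell>0$, a third ramification point cannot be allowed in
Corollary~\ref{C:Schubert}, in any genus.
The $\ell$th powers of the sections of a nonspecial line bundle of degree $g+r$ form a linear series
whose vanishing sequence at every point is at least $(0,\ell,\dotsc,r\ell)$.
Imposing this at three points gives the expected dimension
\[
   \ell g(r+1)-rg-(\ell-1)\binom{r+1}{2}\,,
\]
which is negative for large $r$.
In characteristic zero, smoothness with three or more arbitrary ramification conditions is not
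settled here.
Such a point contributes a step of rank greater than one at a single radius, and
Lemma~\ref{L:max} does not apply to it.

\end{document}
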